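\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\artanh}{artanh}

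\title[Kolmogorov systems on path space via coupled FBSDEs]{Kolmogorov systems on the space of continuous functions via coupled FBSDEs: global solvability and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fully coupled forward-backward stochastic systems with nondegenerate noise, whose coefficients depend on the whole past of the forward component. In the Markovian case such systems are well posed on every time interval, by theorems of Ma--Protter--Yong and Delarue. We prove that this remains true on path space, in any dimension and for Lipschitz data, when the associated Kolmogorov system is semilinear. We then prove that it fails for every smooth diffusion matrix that is a nonconstant function of the backward component. In that case there are infinitely differentiable terminal conditions with a continuum of strong solutions, and others with none, and the Kolmogorov equation need not have a classical solution. As an application we obtain optimal controls and Nash equilibria in strong formulation without differentiability of the data.
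\end{abstract}

\maketitle

AMS 2020 Subject classification: 60H10, 60H30, 35K58, 35K59, 93E20.

\tableofcontents

\section{Introduction}

This paper concerns the global solvability of the backward Kolmogorov system
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t u^i+\frac12\tr\big[\Sigma\Sigma^*(t,x,u)\,\partial_x^2u^i\big]+\partial_xu^i\cdot\mu(t,x,u,\partial_xu\,\Sigma)+G^i(t,x,u,\partial_xu\,\Sigma)=0,\\
u^i(T,\cdot)=\Phi^i,\qquad i=1,\dots,m,
\end{cases}
\end{equation}
where $x$ is a continuous path in $\R^d$ and $\partial_t,\partial_x$ are the horizontal and vertical derivatives of \cite{Du,CF}. Its probabilistic counterpart is the fully coupled forward-backward system (FBSDE)
\begin{equation}\label{eq:FBSDE}
\begin{cases}
\ud X_s=\mu(s,X,Y_s,Z_s)\ud s+\Sigma(s,X,Y_s)\ud W_s, & X=x\text{ on }[0,t],\\
\ud Y_s=-G(s,X,Y_s,Z_s)\ud s+Z_s\ud W_s, & Y_T=\Phi(X),
\end{cases}
\end{equation}
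whose coefficients at time $s$ depend on the path of $X$ up to $s$. The two are linked by $Y_s=u(s,X)$.

Regular solutions of path-dependent Kolmogorov equations were constructed by Flandoli and Zanco \cite{FZ} in the linear case, and by Peng and Wang \cite{PW} and Masiero, Orrieri, Tessitore and Zanco \cite{MOTZ} in the semilinear case. In these works the forward equation does not involve $(Y,Z)$. Coupling appears in the last section of \cite{MOTZ}, where the closed-loop equation of a control problem is solved in strong form by means of a bound on the second derivative of $u$.

For coefficients that depend only on the present state $X_s$ the coupled problem has a complete answer. Ma, Protter and Yong \cite{MPY}, and Delarue \cite{De} for Lipschitz data, proved that uniform ellipticity makes \eqref{eq:FBSDE} well posed for every $T$. Their proofs rest on the H\"older and gradient estimates for quasilinear parabolic systems in \cite{LSU}. The non-Markovian results known to us require a short horizon \cite{An}, monotonicity \cite{HP}, or structural conditions which keep an auxiliary Riccati-type equation from exploding; see \cite{MWZZ} for random coefficients and Hu, Ren and Touzi \cite{HRT} for path-dependent ones. Ellipticity cannot help if the coefficients may depend on $W$, since $X-W$ can be degenerate. For functionals of $X$ alone it is natural to ask whether the Markovian theorem survives. The related question whether ellipticity regularizes path-dependent equations is raised in \cite{BLT}. When the memory is a single integral of the path there is positive evidence: see \cite{BT} and the recent kinetic Krylov--Safonov theory \cite{HZ,LMM}.

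We answer the first question in both directions. Say that the \emph{standard conditions} hold if $\mu,\Sigma,G,\Phi$ are Borel and Lipschitz in $(x,y,z)$ uniformly in time, with the supremum norm on the past of $x$, if $\Sigma$, $\Sigma^{-1}$ and $\Phi$ are bounded, and if $|\mu|+|G|\le L(1+|y|+|z|)$.

\begin{theorem*}
Let $T>0$ and $d,m\ge1$ be arbitrary.
\begin{enumerate}[label=\rm(\Roman*)]
\item Assume the standard conditions, and that $\Sigma\Sigma^*$ does not depend on $y$. Then \eqref{eq:FBSDE} has a unique square integrable solution for every $(t,x)$. It is strong, $Z$ is bounded, and $Y_s=u(s,X)$ for a bounded functional $u$ which is Lipschitz in the path.
\item Let $\mu=0$, $G=0$, and let $\Sigma=\Sigma(y)$ be any $C_b^\infty$ matrix with bounded inverse such that $\Sigma\Sigma^*$ is not constant. There are terminal conditions $\Phi_0,\Phi_1$ of class $C_b^\infty$ on $L^2(0,T;\R^d)$ such that, from $t=0$, \eqref{eq:FBSDE} has a continuum of strong solutions for $\Phi_0$ and no strong solution for $\Phi_1$. For $\Phi_0$, system \eqref{eq:PDE} has no bounded classical solution.
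\end{enumerate}
\end{theorem*}

So, among smooth elliptic matrices $\Sigma(y)$, Delarue's theorem extends to path space \emph{if and only if} \eqref{eq:PDE} is semilinear. It already fails for
\[
\ud X_s=(1+\eps\sin Y_s)\ud W_s,\qquad Y_s=\E[\Phi(X)\,|\,\sF_s],
\]
however small $\eps>0$ is. Part (I) is proved in a wider setting (Theorem \ref{t:main}), which allows degenerate noise under the structure condition of \cite{MOTZ}, and drivers of quadratic growth.

Let us describe the proofs. In (I), a change of measure decouples the system, at the price of a \emph{multidimensional quadratic} BSDE. Such equations can be unsolvable \cite{FdR}. The global results closest to ours assume Markovian data \cite{BF,XZ} or a triangular structure \cite{JZ}. It is known that gradient bounds follow if $Z$ has small BMO norm on short intervals \cite{DT,HR,JZ}. In the Markovian case this smallness comes from a H\"older estimate, which is not available here. We replace it by a pigeonhole argument. Take times $t_1\ge t_2\ge\dots$ approaching a hypothetical blow-up time so fast that $Y_{t_j}$ is almost uncorrelated with what happens between the blow-up time and $t_{j+1}$. Since the total energy is bounded, $Y_{t_j}$ is close to $Y_{t_{j+1}}$ for some $j$, and therefore it is almost constant. A convex Lyapunov function centred at that constant, a device taken from the regularity theory of parabolic systems (see \cite{XZ}), then shows that the energy before $t_j$ is small.

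The mechanism in (II) is that a path reveals its own volatility. We build a recursion which updates $Y$ by comparing the oscillation of $X$ on a short interval with the oscillation that $Y$ predicts. Each update is an exact martingale step. For a \emph{fixed} path the recursion is a contraction in a hyperbolic coordinate, in the way that filters contract Hilbert's projective metric \cite{AZ}. Infinitely many updates accumulate at time $0$, so the final value is a smooth functional of the path and does not depend on $Y_0$. Every $Y_0$ in an interval then gives a solution. Inserting very small, rapidly oscillating updates produces the phenomenon of Tsirelson's equation \cite{Ts} with smooth data.

Sections \ref{sec:prel} and \ref{sec:setting} contain preliminaries and assumptions. The Lipschitz estimate is proved in Section \ref{sec:dec}, part (I) in Section \ref{sec:semi} and part (II) in Section \ref{sec:quasi}. Section \ref{sec:control} treats control problems and games.

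\section{Notation and preliminaries}\label{sec:prel}

Let $\sC=C([0,T];\R^n)$ and $\|x\|_s=\sup_{r\le s}|x_r|$. We write $\Lip_s\psi$ for the best constant $\Lambda$ in $|\psi(x)-\psi(x')|\le\Lambda\|x-x'\|_s$. A map is of class $C_b^\infty$ if it is bounded together with its Fr\'echet derivatives of every order. Filtrations satisfy the usual conditions. We set $\E_s=\E[\,\cdot\,|\sF_s]$ and $\Var_s\xi=\E_s|\xi-\E_s\xi|^2$. The stochastic exponential is denoted by $\mathcal E$. The positive constants $c,C$ may change from line to line.

\subsection{BMO and BSDE toolbox}
For a progressive process $H$ let
\[
\|H\|^2_{\bmo(\bP)}=\sup_s\Big\|\E_s\int_s^T|H_r|^2\ud r\Big\|_\infty .
\]
By right continuity the same bound holds at stopping times. If $K\ge0$ is continuous, adapted and nondecreasing, integration by parts and optional projection give
\begin{equation}\label{eq:carleson}
\E\int_t^\tau K_s|H_s|^2\ud s\le\|H\ind_{[t,\tau]}\|^2_{\bmo(\bP)}\,\E K_\tau .
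\end{equation}

\begin{proposition}[{\cite[Theorems 2.3, 3.1, 3.6]{Ka}}]\label{p:kaz}
Let $W$ be a $\bQ$-Brownian motion and $\|\theta\|_{\bmo(\bQ)}\le K$. Then $\ud\bP=\mathcal E(-\int\theta\cdot\ud W)_T\ud\bQ$ is a probability equivalent to $\bQ$, and $W+\int\theta\ud s$ is a $\bP$-Brownian motion. There are $C$ and $\gamma\in(0,1)$, depending only on $K$, such that
\[
\|H\|_{\bmo(\bP)}\le C\|H\|_{\bmo(\bQ)},\qquad \E^\bQ_s\xi\le C(\E^\bP_s\xi)^\gamma
\]
for all progressive $H$ and all $\sF_T$-measurable $0\le\xi\le1$.
\end{proposition}

The last bound follows from the reverse H\"older inequality for $\ud\bQ/\ud\bP$, which holds because $\|\theta\|_{\bmo(\bP)}\le CK$.

Next let $B$ be a Brownian motion with its own filtration, and consider the decoupled system
\begin{equation}\label{eq:dec}
\begin{cases}
\ud X_s=b(s,X)\ud s+\sigma(s,X)\ud B_s, & X=x\text{ on }[0,t],\\
\ud Y_s=-g(s,X,Y_s,Z_s)\ud s+Z_s\ud B_s, & Y_T=\Phi(X).
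\end{cases}
\end{equation}
The following facts are classical; see \cite{FMT,PW,Zh}.

\begin{proposition}\label{p:classical}
Let $b,\sigma,g,\Phi$ be non-anticipative and Lipschitz in $(x,y,z)$, with $b(\cdot,0),\sigma,g,\Phi$ bounded. Then \eqref{eq:dec} has a unique square integrable solution $(X^{t,x},Y^{t,x},Z^{t,x})$. The conditional law of $X^{t,x}$ given $\sF_s$ is the law of $X^{s,x'}$ at $x'=X^{t,x}$, and
\begin{equation}\label{eq:flow}
\E\|X^{t,x}-X^{t,x'}\|_T^2\le C\|x-x'\|_t^2,
\end{equation}
with $C$ depending only on $T$ and the Lipschitz constants of $b,\sigma$. The function $u(t,x):=Y^{t,x}_t$ is deterministic, and $Y_s^{t,x}=u(s,X^{t,x})$ a.s.\ for each $s\ge t$.
\end{proposition}

Finally, if $(v,\zeta)$ is square integrable and $\ud v=-F\ud s+\zeta\ud B$ on $[t,\tau]$, in any filtration, then It\^o's formula and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{eq:BDG}
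\E\sup_{[t,\tau]}|v|^2+\E\int_t^\tau|\zeta_s|^2\ud s\le C\,\E\Big[|v_\tau|^2+\int_t^\tau|v_s||F_s|\ud s\Big].
\end{equation}

\section{Setting of the problem and assumptions}\label{sec:setting}

\subsection{The forward-backward system}
In the semilinear case we work with the system
\begin{equation}\label{eq:S}
\begin{cases}
\ud X_s=b(s,X)\ud s+\sigma(s,X)\big[\theta(s,X,Y_s,Z_s)\ud s+R(s,X,Y_s)\ud W_s\big], & X=x\text{ on }[0,t],\\
\ud Y_s=-f(s,X,Y_s,Z_s)\ud s+Z_sR(s,X,Y_s)\ud W_s, & Y_T=\Phi(X).
\end{cases}
\end{equation}
Here $W$ is $d$-dimensional, $(X,Y,Z)$ takes values in $\R^n\times\R^m\times\R^{m\times d}$, and $R$ is an orthogonal matrix. The matrix $\sigma$ may be degenerate. The main case is $R=I$; the factor $R$ covers matrices $\Sigma$ that depend on $y$ while $\Sigma\Sigma^*$ does not.

\begin{definition}
A \emph{solution} of \eqref{eq:S}, on a filtered space carrying a Brownian motion $W$, is a progressive triple satisfying \eqref{eq:S} with $X,Y$ continuous, $Y$ bounded and $\int_t^T|Z_s|^2\ud s<\infty$ a.s. A solution of \eqref{eq:S} or \eqref{eq:FBSDE} is \emph{strong} if it is adapted to the augmented filtration of $(W_s-W_t)_{s\ge t}$.
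\end{definition}

Taking the bracket in \eqref{eq:S} as a new noise $\ud B$ leads to \eqref{eq:dec} with the driver
\begin{equation}\label{eq:g}
g(s,x,y,z)=f(s,x,y,z)+z\,\theta(s,x,y,z).
\end{equation}
This driver is quadratic in $z$ even if $f$ and $\theta$ are Lipschitz.

\subsection{Assumptions}
All coefficients are Borel, and $L\ge1$.

\begin{assumption}\label{a:reg}
\begin{enumerate}[label=\rm(\roman*)]
\item $\Lip_sb(s,\cdot)$, $\Lip_s\sigma(s,\cdot)$, $\Lip_T\Phi$, $|b(s,0)|$, $|\sigma|$ and $|\Phi|$ are at most $L$, and $|R(s,x,y)-R(s,x',y')|\le L(\|x-x'\|_s+|y-y'|)$.
\item $|\theta(s,x,0,0)|+|f(s,x,0,0)|\le L$. For every $M$ there is $L_M$ such that, for $|y|,|y'|\le M$,
\[
|\theta(s,x,y,z)-\theta(s,x',y',z')|\le L_M\Delta,\qquad |f(s,x,y,z)-f(s,x',y',z')|\le L_M\,w\,\Delta,
\]
where $w=1+|z|+|z'|$ and $\Delta=|z-z'|+w(\|x-x'\|_s+|y-y'|)$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{a:growth}
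One of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $|f(s,x,y,z)|\le L(1+|y|+|z|)$.
\item There are finitely many vectors $a_k$, whose nonnegative combinations fill $\R^m$, such that $a_k\cdot f(s,x,y,z)\le L(1+|y|+|z^*a_k|^2)$ for every $k$.
\end{enumerate}
\end{assumption}

Condition (b) is a form of the a priori boundedness condition of \cite{XZ}. A constant is called \emph{structural} if it depends only on $T$, the dimensions, $L$, $(L_M)$ and $(a_k)$. For bounded $y$ we have $|\theta|\le C(1+|z|)$ and $|f|+|g|\le C(1+|z|^2)$, and $g$ satisfies an increment bound of the same form as $f$.

\section{The decoupled system}\label{sec:dec}

Assumptions \ref{a:reg} and \ref{a:growth} are in force in this section and the next.

\subsection{Energy estimates}

\begin{lemma}\label{l:lyap}
There is a smooth $h:\R^m\to\R$ with $h(0)=0$ and $Dh(0)=0$ which has the following property. For every $M$ there are $c,C>0$ such that, for $|v|\le2M$ and $|y|\le M$, we have $cI\le D^2h(v)\le CI$ and
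\begin{equation}\label{eq:lyap}
\tfrac12\tr\big[z^*D^2h(v)z\big]-Dh(v)\cdot f(s,x,y,z)\ge c|z|^2-C .
\end{equation}
\end{lemma}

\begin{proof}
In case (a) take $h(v)=|v|^2$. In case (b), writing $-\sum a_k$ as a nonnegative combination of the $a_k$ gives weights $\omega_k>0$ with $\sum\omega_ka_k=0$. Take $h(v)=\sum\omega_k(e^{4La_k\cdot v}-1)$. The left side of \eqref{eq:lyap} is at least
\[
4L^2\sum_k\omega_ke^{4La_k\cdot v}\big(|z^*a_k|^2-1-M\big).
\]
All the claims follow because the $a_k$ span $\R^m$.
\end{proof}

\begin{lemma}\label{l:energy}
Let $\tilde W$ be a Brownian motion and $X$ a continuous adapted process. Let $Y$ be bounded and satisfy $\ud Y_s=-f(s,X,Y_s,Z_s)\ud s+Z_s\ud\tilde W_s$ on $[t,r]$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $|Y|\le M$, $s\in[t,r]$, and $y$ is $\sF_s$-measurable with $|y|\le M$, then
\[
\E_s\int_s^r|Z_l|^2\ud l\le C_M\big(\E_s|Y_r-y|^2+r-s\big).
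\]
\item If $r=T$ and $|Y_T|\le L$, then $|Y|\le M_0$, where $M_0\ge1$ depends only on $T$, $L$ and $(a_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) apply It\^o's formula to $h(Y-y)$, localize, and use \eqref{eq:lyap} together with $0\le h(v)\le C|v|^2$.

For (ii) in case (a), the drift of $|Y|^2$ is at least $-C(1+|Y|^2)$. Thus $e^{Cs}(1+|Y_s|^2)$ is a bounded local submartingale, hence a submartingale. In case (b) let $q(s)=\|\sup_{[s,T]}|Y|\|_\infty$. For the same reason
\[
\exp\Big(4L\Big[a_k\cdot Y_s+L\int_t^s(1+q(l))\ud l\Big]\Big)
\]
is a submartingale, so $a_k\cdot Y_s\le L|a_k|+L\int_s^T(1+q(l))\ud l$. Since $\max_ka_k\cdot y\ge c|y|$, Gronwall's lemma bounds $q$.
\end{proof}

\subsection{The Lipschitz estimate}
Let $\chi(r)=\min\{1,(2-r)^+\}$. For $N\ge1$ we obtain \emph{truncated data} by multiplying $f$ and $\theta$ by $\chi(|y|/M_0)\chi(|z|/N)$. Assumption \ref{a:growth} is preserved with the same constants, since the factor lies in $[0,1]$. Assumption \ref{a:reg} is preserved with structural constants independent of $N$. Indeed, if $|z'|\le|z|$, the increment of $\chi(|\cdot|/N)$ vanishes unless $|z'|\le2N$, so it is at most $3|z-z'|/(1+|z'|)$.

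For truncated data the driver \eqref{eq:g} is bounded and Lipschitz, so Proposition \ref{p:classical} defines $u$. We need one elementary fact on the forward equation.

\begin{lemma}\label{l:var}
If $t\le s\le r'\le r$ and $\Lip_r\psi\le\Lambda$, then $\Var_s\big(\E_{r'}\psi(X^{t,x})\big)\le C\Lambda^2(r'-s)$, with $C$ structural.
\end{lemma}

\begin{proof}
Write $X=X^{t,x}$. We have $\E_{r'}\psi(X)=\psi'(X)$, where $\psi'(x')=\E\psi(X^{r',x'})$, and $\Lip_{r'}\psi'\le C\Lambda$ by \eqref{eq:flow}. Let $\bar X$ agree with $X$ on $[0,s]$ and solve $\ud\bar X_l=b(l,\bar X)\ud l$ afterwards. Then $\psi'(\bar X)$ is $\sF_s$-measurable. As $\sigma$ is bounded, Doob's inequality and Gronwall's lemma give $\E_s\|X-\bar X\|_{r'}^2\le C(r'-s)$.
\end{proof}

The next proposition is the key to part (I).

\begin{proposition}\label{p:lip}
There is a structural constant $K$ such that, for all truncated data and all $(t,x)$,
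\[
|Y^{t,x}|\le M_0,\qquad \Lip_tu(t,\cdot)\le K,\qquad |Z^{t,x}|\le K\quad \ud s\otimes\ud\bP\text{-a.e.}
\]
\end{proposition}

\begin{proof}
All constants $C$ and $\gamma$ in this proof are structural.

\emph{Step 1: change of measure.} Fix truncated data and $(t,x)$, and drop the superscripts. The process $\theta_s=\theta(s,X,Y_s,Z_s)$ is bounded. Under $\ud\bQ=\mathcal E(\int\theta\cdot\ud B)_T\ud\bP$ the process $\tilde W=B-\int\theta\ud s$ is a Brownian motion, and $\ud Y=-f\ud s+Z\ud\tilde W$. Lemma \ref{l:energy} gives $|Y|\le M_0$ and $\|Z\|_{\bmo(\bQ)}+\|\theta\|_{\bmo(\bQ)}\le C$. Hence Proposition \ref{p:kaz} applies with structural constants, and $\|Z\|_{\bmo(\bP)}\le C$. Taking $y=\E_sY_r$ in Lemma \ref{l:energy}(i), applied under $\bQ$, we obtain
\begin{equation}\label{eq:key1}
\E^\bQ_s\int_s^r|Z_l|^2\ud l\le C\big((\Var_sY_r)^\gamma+r-s\big),\qquad t\le s\le r,
\end{equation}
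where the variance is computed under $\bP$. Since $Y$ is bounded and $|g|\le C(1+|z|^2)$, It\^o's formula also gives
\begin{equation}\label{eq:key2}
\E_s|Y_r-Y_{r'}|^2\le C\,\E_s\int_{r'}^r(1+|Z_l|^2)\ud l,\qquad t\le s\le r'\le r .
\end{equation}

\emph{Step 2: choice of times.} Let $\Lambda(t)$ be the supremum of $\Lip_su(s,\cdot)$ over $s\in[t,T]$, over all data with the given constants, and over all $N$. The function $\Lambda$ is nonincreasing and $\Lambda(T)\le L$. Put
\[
t_*=\inf\{t\in[0,T]:\Lambda(t)<\infty\}.
\]
Let $J$ be an integer, to be fixed below. We can choose recursively $t_1\ge t_2\ge\dots\ge t_{J+1}\ge t_*$, all with $\Lambda(t_j)<\infty$, such that
\begin{equation}\label{eq:times}
t_1-t_*<1/J,\qquad \Lambda(t_j)^2(t_{j+1}-t_*)<1/J\quad(1\le j\le J).
\end{equation}
These inequalities are strict, so they remain true with $t_*-\delta$ in place of $t_*$, for some $\delta>0$. Set $\tau=t_{J+1}$ and $t_-=(t_*-\delta)^+$.

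\emph{Step 3: the energy before $\tau$ is small.} Let $t_-\le t\le s\le\tau$. We decompose the variance at time $t_{j+1}$ and apply Lemma \ref{l:var} to $\psi=u(t_j,\cdot)$:
\[
\Var_sY_{t_j}=\E_s\Var_{t_{j+1}}Y_{t_j}+\Var_s\big(\E_{t_{j+1}}Y_{t_j}\big)\le\E_s|Y_{t_j}-Y_{t_{j+1}}|^2+C/J .
\]
By \eqref{eq:key2} and $\|Z\|_{\bmo(\bP)}\le C$, the sum over $j\le J$ is at most $C$. Therefore $\min_{j\le J}\Var_sY_{t_j}\le C/J$ a.s. Inequality \eqref{eq:key1} holds for each $r=t_j\ge\tau$, so
\[
\E_s^\bQ\int_s^\tau|Z_l|^2\ud l\le CJ^{-\gamma}.
\]
By Proposition \ref{p:kaz} we conclude that
\begin{equation}\label{eq:small}
\|Z^{t,x}\ind_{[t,\tau]}\|_{\bmo(\bP)}^2\le CJ^{-\gamma}\qquad\text{for all }t\in[t_-,\tau],\ x\in\sC .
\end{equation}

\emph{Step 4: propagation of the Lipschitz bound.} Let $t\in[t_-,\tau]$, and let $\delta X,\delta Y,\delta Z,\delta g$ be the differences corresponding to two initial paths $x,x'$. With $A=1+|Z^{t,x}|+|Z^{t,x'}|$ we have
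\[
|\delta g_s|\le CA_s|\delta Z_s|+CA_s^2\big(|\delta Y_s|+\|\delta X\|_s\big).
\]
Put $S=\E\sup_{[t,\tau]}|\delta Y|^2+\E\int_t^\tau|\delta Z_s|^2\ud s<\infty$. By \eqref{eq:BDG} and Young's inequality,
\[
S\le C\,\E|\delta Y_\tau|^2+C\,\E\int_t^\tau A_s^2\Big(\sup_{[t,s]}|\delta Y|^2+\|\delta X\|_s^2\Big)\ud s .
\]
Now \eqref{eq:carleson}, \eqref{eq:flow} and \eqref{eq:small} give
\[
S\le C\big(1+\Lambda(\tau)^2\big)\|x-x'\|_t^2+CJ^{-\gamma}S .
\]
Fix $J$ so that the last coefficient is at most $1/2$. Then $\Lambda(t_-)\le C(1+\Lambda(\tau))<\infty$. By the definition of $t_*$ this forces $t_-=0$, and so $\Lambda(0)<\infty$.

\emph{Step 5: the bound on $Z$.} Lemma \ref{l:var} with $r'=r$ gives $\Var_sY_r\le C\Lambda(0)^2(r-s)$. From the equation,
\[
\E_s\int_s^r|Z_l|^2\ud l=\Var_s\Big(Y_r+\int_s^rg\ud l\Big)\le C\Lambda(0)^2(r-s)+2\|g\|_\infty^2(r-s)^2 .
\]
Subdividing $[s,r]$ removes the last term. Thus the average of $|Z|^2$ over every predictable rectangle is at most $C\Lambda(0)^2$, and the same bound holds almost everywhere.
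\end{proof}

From now on we fix $N\ge K$. The truncation is then inactive along $(Y^{t,x},Z^{t,x})$, so these processes solve \eqref{eq:dec} for the original data as well. We keep the notation $u(t,x)=Y_t^{t,x}$.

\section{Solution of the coupled system in the semilinear case}\label{sec:semi}

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:reg} and \ref{a:growth} hold. For every $(t,x)$, on every filtered space carrying a Brownian motion, \eqref{eq:S} has exactly one solution. It is strong, $Y_s=u(s,X)$ a.s.\ for each $s$, and $|Y|$, $|Z|$ and $\Lip_su(s,\cdot)$ are bounded by structural constants.
\end{theorem}

We first identify the solutions.

\begin{lemma}\label{l:ident}
Let $(X,Y,Z)$ solve \eqref{eq:S}, with the original or the truncated data, and set $B=\int_t^\cdot(\theta\ud s+R\ud W)$. Then $B$ is a Brownian motion under an equivalent probability, and $(X,Y,Z)$ is the solution $(X^{t,x},Y^{t,x},Z^{t,x})$ of \eqref{eq:dec} driven by $B$.

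The same holds if, for a partition $(s_i)$ of $[t,T]$, the bounded process $Y$ only solves the backward equation on each $[s_i,s_{i+1})$, with left limit $u(s_{i+1},X)$ at $s_{i+1}$.
\end{lemma}

\begin{proof}
It suffices to prove the second statement. By L\'evy's theorem $\tilde W=\int R\ud W$ is a Brownian motion. Lemma \ref{l:energy}(i), applied on each interval, shows that $Z$, and hence $\theta$, has finite $\bmo$ norm. Proposition \ref{p:kaz} provides the equivalent probability, and $X=X^{t,x}$ by pathwise uniqueness.

Write $(\bar Y,\bar Z)=(Y^{t,x},Z^{t,x})$, and let $\bar f,\bar\theta$ be the coefficients evaluated along $(X,\bar Y,\bar Z)$. On each interval the differences $v=Y-\bar Y$ and $\zeta=Z-\bar Z$ satisfy
\[
\ud v=-F\ud s+\zeta\ud\tilde W,\qquad F=f-\bar f+\bar Z(\theta-\bar\theta),
\]
and $v$ tends to $0$ at the right endpoint. The drift of $h(v)$ is
\[
D=\tfrac12\tr[\zeta^*D^2h(v)\zeta]-Dh(v)\cdot F .
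\]
Since $Y,\bar Y,\bar Z$ are bounded, \eqref{eq:lyap} gives $D\ge c|Z|^2-C(1+|Z|)$. This is nonnegative when $|Z|$ exceeds some constant $N_1$. When $|Z|\le N_1$ we have $|F|\le C(|v|+|\zeta|)$, so
\[
D\ge c|\zeta|^2-C|v|(|v|+|\zeta|)\ge-C'h(v).
\]
Thus $e^{C's}h(v_s)$ is a bounded nonnegative submartingale with terminal value $0$. Hence $v=0$, and then $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:ident} and Proposition \ref{p:lip}, every solution satisfies $Y_s=u(s,X)$, $|Y|\le M_0$ and $|Z|\le K$. In particular the original and the truncated systems have the same solutions, and we work with the latter. In the unknown $\hat Z=ZR$ its coefficients are globally Lipschitz, and the diffusion coefficient $\sigma R$ does not depend on $\hat Z$. We conclude by the patching argument of \cite{De}.

Consider an interval $[s_i,s_{i+1}]$ of length at most $\delta\le1$, and suppose that $X$ is given and square integrable up to time $s_i$. Give pairs $(Y,\hat Z)$ the norm whose square is the left side of \eqref{eq:BDG}. For such a pair, solve the forward equation. Then, with this $X$, solve the Lipschitz BSDE with terminal value $u(s_{i+1},X)$ in the Brownian filtration. For two inputs, Gronwall's lemma and the Cauchy--Schwarz inequality give
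\[
\E\|\delta X\|^2_{s_{i+1}}\le C\delta\,\|(\delta Y,\delta\hat Z)\|^2 .
\]
The squared distance of the outputs is at most $C(1+K^2)\E\|\delta X\|^2_{s_{i+1}}$. So the map is a contraction if $\delta$ is small, independently of $i$.

Take a partition of $[t,T]$ of mesh $\delta$ and solve these problems from left to right. By the second part of Lemma \ref{l:ident} the concatenated process $Y$ is continuous, so we obtain a strong solution. It remains a solution in any larger filtration in which $W$ is a Brownian motion.

Any other solution satisfies $Y_{s_{i+1}}=u(s_{i+1},X)$ and has bounded $Z$, so it solves the same local problems. The two estimates above do not use martingale representation. They show, interval by interval, that the two solutions coincide.
\end{proof}

\begin{corollary}
Part {\rm(I)} of the theorem in the introduction holds.
\end{corollary}

\begin{proof}
Put $b=0$, $\sigma=\Sigma(\cdot,\cdot,0)$ and $R=\sigma^{-1}\Sigma$. The matrix $R$ is orthogonal because $\Sigma\Sigma^*=\sigma\sigma^*$. Put also
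\[
\theta(s,x,y,z)=\sigma^{-1}\mu(s,x,y,zR),\qquad f(s,x,y,z)=G(s,x,y,zR).
\]
Assumptions \ref{a:reg} and \ref{a:growth}(a) hold, and replacing $Z$ by $ZR^*$ turns \eqref{eq:FBSDE} into \eqref{eq:S}. A square integrable solution has bounded $Y$, because the local submartingale $e^{Cs}(1+|Y_s|^2)$ from Lemma \ref{l:energy} is then dominated by an integrable variable.
\end{proof}

\begin{remark}
For $m=1$ the Lipschitz bound can also be obtained by linearization and Girsanov's theorem; the pigeonhole argument is needed for systems. It gives no usable explicit value for $K$. We do not address higher differentiability of $u$. Since $u$ comes from a Lipschitz BSDE, that question is of the kind studied in \cite{PW,MOTZ}.
\end{remark}

\section{Ill-posedness in the quasilinear case}\label{sec:quasi}

Consider square integrable solutions of
\begin{equation}\label{eq:Q}
\ud X_s=\Sigma(Y_s)\ud W_s,\quad X_0=x_0\in\R^d,\qquad \ud Y_s=Z_s\ud W_s,\quad Y_T=\Phi(X).
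\end{equation}
By a \emph{classical solution} of \eqref{eq:PDE} we mean a non-anticipative solution which is continuous on $[0,T]\times C([0,T];\R^d)$ and of class $C^{1,2}$ for $0<t<T$, so that the functional It\^o formula of \cite{CF} applies there.

\begin{theorem}\label{t:neg}
Let $\Sigma\in C_b^\infty(\R^m;\R^{d\times d})$ have a bounded inverse, and suppose that $\Sigma\Sigma^*$ is not constant. For every $T>0$ there are $\Phi_0,\Phi_1\in C_b^\infty(L^2(0,T;\R^d);\R^m)$ such that the following hold for every $x_0$.
\begin{enumerate}[label=\rm(\roman*)]
\item For $\Phi=\Phi_0$, system \eqref{eq:Q} has a continuum of strong solutions, with distinct values $Y_0$ and mutually singular laws of $X$.
\item For $\Phi=\Phi_0$, system \eqref{eq:PDE} with $\mu=0$ and $G=0$ has no bounded classical solution.
\item For $\Phi=\Phi_1$, system \eqref{eq:Q} has no strong solution.
\end{enumerate}
\end{theorem}

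We first reduce to a scalar problem. By polarization there is $e\in\R^d$ such that $y\mapsto|\Sigma(y)^*e|^2$ is not constant. Hence there are $y_\circ,v\in\R^m$ such that the functions
\[
\varsigma(r)=\Sigma(y_\circ+rv)^*e,\qquad a(r)=|\varsigma(r)|^2
\]
satisfy $a'(0)>0$. Rescaling $e$ and shrinking $v$, we may assume that $a(0)=1$, and that $a'>0$ and $|\varsigma-\varsigma(0)|\le\frac12$ on $[-1,1]$. Then
\begin{equation}\label{eq:sig}
|\varsigma(r)+\varsigma(r')|\ge1,\qquad|\varsigma(r)-\varsigma(r')|\ge c|r-r'|,\qquad r,r'\in[-1,1].
\end{equation}
We shall take $\Phi(x)=y_\circ+\varphi(e\cdot x)v$ with $|\varphi|\le1$. The backward component is a martingale, so it stays on the segment $y_\circ+[-1,1]v$. Renaming the unknowns, \eqref{eq:Q} becomes the scalar problem
\begin{equation}\label{eq:Q1}
\ud X_s=\varsigma(Y_s)\cdot\ud W_s,\qquad Y\text{ is a continuous martingale},\qquad Y_T=\varphi(X).
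\end{equation}
Conversely, a strong solution of \eqref{eq:Q1} gives one of \eqref{eq:Q} by martingale representation. The proof of the theorem follows Lemmas \ref{l:step}--\ref{l:char}.

\subsection{One step of the construction}
Let
\[
\Theta(p,r)=\frac{p+\tanh r}{1+p\tanh r}.
\]
Then $\Theta(\tanh s,r)=\tanh(s+r)$ and $\partial_r\Theta=1-\Theta^2$.

\begin{lemma}\label{l:step}
There are $\beta_0,c_0>0$ with the following property. For $(p,\rho,\beta)\in[-1,1]\times[\frac12,1]\times[-\beta_0,\beta_0]$ there are a number $\alpha=\alpha(p,\rho,\beta)$ and a function $U\in C_b^{1,2}([0,1]\times\R)$, both depending smoothly on $(p,\rho,\beta)$, such that $|U|\le\rho$ and
\begin{equation}\label{eq:U}
U_t+\tfrac12a(U)U_{\xi\xi}=0,\qquad U(0,0)=\rho p,\qquad U(1,\xi)=\rho\,\Theta\big(p,\beta(\alpha-\cos\xi)\big).
\end{equation}
Moreover $\partial_p\alpha\le-c_0$. For $\beta=0$ we have $U\equiv\rho p$ and $\alpha=e^{-a(\rho p)/2}$.
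\end{lemma}

\begin{proof}
We look for $U=\rho\,\Theta(p,\beta w)$. Writing $\Theta$ for $\Theta(p,\beta w)$, it suffices to solve
\begin{equation}\label{eq:w}
w_t+\tfrac12a(\rho\Theta)\big(w_{\xi\xi}-2\beta\Theta w_\xi^2\big)=0,\qquad w(1,\xi)-\alpha+\cos\xi=0,\qquad w(0,0)=0 .
\end{equation}
For $\beta=0$ a solution is $\alpha=e^{-a(\rho p)/2}$ and $w=\alpha-e^{-a(\rho p)(1-t)/2}\cos\xi$.

Fix $\nu\in(0,1)$ and use H\"older spaces of functions $2\pi$-periodic in $\xi$. Near these solutions, the three left sides of \eqref{eq:w} define a $C^\infty$ map of $(w,\alpha)\in C^{1+\nu/2,2+\nu}\times\R$ and of the parameters, with values in $C^{\nu/2,\nu}\times C^{2+\nu}\times\R$. At $\beta=0$ its derivative in $(w,\alpha)$ is
\[
(\hat w,\hat\alpha)\longmapsto\big(\hat w_t+\tfrac12a(\rho p)\hat w_{\xi\xi},\ \hat w(1,\cdot)-\hat\alpha,\ \hat w(0,0)\big).
\]
This is an isomorphism. Indeed, Schauder theory for the heat equation \cite[Ch.~IV]{LSU} solves the first two components with $\hat\alpha=0$, and adding one constant to both $\hat w$ and $\hat\alpha$ adjusts the third.

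The implicit function theorem applies uniformly on the compact set of pairs $(p,\rho)$. At $\beta=0$ we have $\partial_p\alpha=-\frac\rho2a'(\rho p)e^{-a(\rho p)/2}<0$, and a negative upper bound persists for small $\beta$.
\end{proof}

We write $U(t,\xi;y,\rho,\beta)$, where $y=\rho p$. Set
\[
t_j=T/j,\qquad I_j=[t_{j+1},t_j],\qquad \eta_j=\tfrac1{14}j^{-7/6},\qquad\rho_1=1,\qquad\rho_{j+1}=(1-\eta_j)\rho_j .
\]
Time runs forward as $j$ \emph{decreases}. Since $\sum\eta_j\le\frac12$, every $\rho_j$ lies in $[\frac12,1]$.

Fix $\mathsf k\in C_c^\infty(0,1)$ with $\int\mathsf k^2=1$, and let
\[
\mathsf k_j(t)=|I_j|^{-1/2}\mathsf k\Big(\frac{t-t_{j+1}}{|I_j|}\Big),\qquad\vartheta_j(t)=\int_0^t\mathsf k_j^2\ud s,\qquad\xi_j(x)=-\int_0^T\mathsf k_j'(t)x_t\ud t,\qquad N_j=\int_0^T\mathsf k_j\ud W.
\]
The functional $\xi_j$ is linear on $L^2(0,T)$, with norm at most $Cj^2$. It satisfies $\xi_j(X)=\int\mathsf k_j\ud X$ for a continuous semimartingale $X$. The vector $N_j$ is standard Gaussian and independent of $\sF_{t_{j+1}}$.

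Let $y,\beta$ be $\sF_{t_{j+1}}$-measurable, with $|y|\le\rho_{j+1}$ and $|\beta|\le\beta_0$. We say that $Y$ \emph{follows step $j$ from $(y,\beta)$} if, on $I_j$,
\begin{equation}\label{eq:stepSDE}
Y_t=U(\vartheta_j(t),\Xi_t;y,\rho_j,\beta),\qquad\Xi_t=\int_{t_{j+1}}^t\mathsf k_j(s)\,\varsigma(Y_s)\cdot\ud W_s .
\end{equation}
This is a Lipschitz SDE for $\Xi$, so it determines $Y$. By It\^o's formula and \eqref{eq:U}, $Y$ is a martingale on $I_j$ which starts from $y$.

\begin{lemma}\label{l:est}
Let $Y$ and $Y'$ follow step $j$ from $(y,\beta)$ and $(y',\beta)$. Set
\[
\Gamma_j(y)=(\rho_j-y^2/\rho_j)\big(e^{-a(y)/2}-\cos(\varsigma(y)\cdot N_j)\big).
\]
Then $|Y-y|\le C|\beta|$ on $I_j$, and, with $C$ independent of $j$,
\begin{align}
\E_{t_{j+1}}\sup_{I_j}|Y-Y'-(y-y')|^2&\le C\beta^2|y-y'|^2,\label{eq:e1}\\
\E_{t_{j+1}}|Y_{t_j}-y-\beta\Gamma_j(y)|^2&\le C\beta^4.\label{eq:e2}
\end{align}
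\end{lemma}

\begin{proof}
The function $U-y$ is smooth in the parameters and vanishes for $\beta=0$. So it is bounded by $C|\beta|$ and is $C|\beta|$-Lipschitz in $(\xi,y)$. Since $\int\mathsf k_j^2=1$, Gronwall's lemma gives $\E_{t_{j+1}}\sup|\Xi-\Xi'|^2\le C|y-y'|^2$, and \eqref{eq:e1} follows.

By \eqref{eq:U}, uniformly in $\xi$,
\[
U(1,\xi)=y+\beta(\rho_j-y^2/\rho_j)(e^{-a(y)/2}-\cos\xi)+O(\beta^2).
\]
Also $\E_{t_{j+1}}|\Xi_{t_j}-\varsigma(y)\cdot N_j|^2\le C\beta^2$, because $|Y-y|\le C|\beta|$. This proves \eqref{eq:e2}.
\end{proof}

\subsection{The terminal conditions}
Fix $\kappa\in\{0,1\}$; the value $\kappa$ will produce $\Phi_\kappa$. For $k\ge1$ let $\eps_k=\beta_0k^{-11}$ and, in chronological order,
\begin{equation}\label{eq:beta}
\beta_{3k}(x)=0,\qquad\beta_{3k-1}(x)=\kappa\,\eps_k\cos\big(k^{21}\xi_{3k}(x)\big),\qquad\beta_{3k-2}(x)=\beta_0k^{-2/3}.
\end{equation}
The steps of the third kind make the recursion below forget its past. The other two matter only for $\kappa=1$.

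\begin{lemma}\label{l:phi}
If $\beta_0$ is small enough, then for every $x\in L^2(0,T)$ there is exactly one sequence $(y_j)_{j\ge1}$ with $|y_j|\le\rho_j$ and
\begin{equation}\label{eq:rec}
y_j=U\big(1,\xi_j(x);y_{j+1},\rho_j,\beta_j(x)\big),\qquad j\ge1 .
\end{equation}
Each $y_j(x)$ depends only on the restriction of $x$ to $[0,t_j]$, and $\varphi:=y_1$ belongs to $C_b^\infty(L^2(0,T))$.
\end{lemma}

\begin{proof}
In the coordinates $y_j=\rho_j\tanh s_j$ the recursion reads $s_j=S_j(s_{j+1},x)$, where
\[
S_j(s,x)=r+\beta_j(x)\big(\alpha(\tanh r,\rho_j,\beta_j(x))-\cos\xi_j(x)\big),\qquad r=\artanh\big((1-\eta_j)\tanh s\big).
\]
With $l=\artanh(1-\eta_j)$ we have $|r|\le l$ and $\frac{\ud r}{\ud s}=\frac12(\tanh(s+l)-\tanh(s-l))$. Hence $|S_j|\le C\log(j+1)$, and this also holds for $s=\pm\infty$. So every admissible sequence has $|s_j|\le C\log(j+1)$. Moreover, each derivative of $S_j$ on $\R\times L^2$ is bounded by a constant times a power of $j$.

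We now bound $\partial_sS_j$. Put $q=1-\tanh^2r\in(0,1]$. Then
\[
0\le\frac{\ud r}{\ud s}=\frac{(1-\eta_j)(1-\tanh^2s)}{q}\le1-\frac{\eta_j}{q},\qquad\partial_sS_j=(1+\beta_j\,q\,\partial_p\alpha)\frac{\ud r}{\ud s}.
\]
For small $\beta_0$ the factor $1+\beta_jq\,\partial_p\alpha$ is positive. For $j=3k$ and $j=3k-1$ it is at most $1+C\eps_k\le1+\eta_j$, so $0\le\partial_sS_j\le1$. For $j=3k-2$ we get
\begin{equation}\label{eq:contr}
0\le\partial_sS_j\le\exp\Big(-c_0\beta_jq-\frac{\eta_j}q\Big)\le\exp\big(-2\sqrt{c_0\beta_j\eta_j}\big)\le\exp(-cj^{-11/12}).
\end{equation}
Therefore the numbers $A_j=\sup|\partial_sS_j|$ satisfy
\begin{equation}\label{eq:prod}
A_jA_{j+1}\cdots A_{i-1}\le C\exp\big(-c(i^{1/12}-j^{1/12})\big),\qquad i\ge j .
\end{equation}

Let $s_j^n(x)$, $j\le n$, solve the recursion with $s_n^n=0$. By \eqref{eq:prod} and the logarithmic bound, $s^n_j$ converges uniformly in $x$ as $n\to\infty$. The limit solves the recursion, and for the same reason it is the only admissible solution. It depends only on the $\xi_i(x)$ with $i\ge j$.

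It remains to prove smoothness. We claim that, for each order $\ell\ge1$, $\|D^\ell s_j^n\|_\infty$ is bounded by a constant times a power of $j$, uniformly in $n$. If this holds for the lower orders, the chain rule gives
\[
\|D^\ell s_j^n\|_\infty\le A_j\|D^\ell s_{j+1}^n\|_\infty+Cj^P
\]
for some $P$. Hence
\[
\|D^\ell s_j^n\|_\infty\le C\sum_{i\ge j}i^Pe^{-c(i^{1/12}-j^{1/12})}\le Cj^{P+1},
\]
as one sees by splitting the sum at $i=2^{12}j$. A uniform limit of functions whose derivatives of each order are uniformly bounded is of class $C_b^\infty$. So $s_1$ and $\varphi=\tanh s_1$ are of this class.
\end{proof}

\begin{lemma}\label{l:char}
Let $X$ be continuous and adapted on $[0,T]$, and let $(X,Y)$ satisfy \eqref{eq:Q1} on $[t_n,T]$, in any filtration. Then $Y_{t_j}=y_j(X)$ for $j\le n$, and $Y$ follows step $j$ from $(Y_{t_{j+1}},\beta_j(X))$ for $j<n$.
\end{lemma}

\begin{proof}
We have $Y_{t_1}=y_1(X)$. Suppose that $Y_{t_j}=y_j(X)$ for some $j<n$. On $I_j$ define
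\[
\bar Y_t=U\Big(\vartheta_j(t),\int_{t_{j+1}}^t\mathsf k_j\ud X;\ y_{j+1}(X),\rho_j,\beta_j(X)\Big).
\]
The parameters are $\sF_{t_{j+1}}$-measurable, and $\bar Y_{t_j}=Y_{t_j}$ by \eqref{eq:rec}. By \eqref{eq:U}, the drift of $\bar Y$ is $\frac12\mathsf k_j^2(a(Y)-a(\bar Y))U_{\xi\xi}$. Hence
\[
\E|\bar Y_t-Y_t|\le C\int_t^{t_j}\mathsf k_j^2(s)\,\E|\bar Y_s-Y_s|\ud s ,
\]
and $\bar Y=Y$ on $I_j$. In particular $Y_{t_{j+1}}=y_{j+1}(X)$.
\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{t:neg}{\rm(i)} and {\rm(ii)}]
Let $\kappa=0$. The $\beta_j$ are deterministic and $\sum\beta_j^2<\infty$. Fix $y\in[-\frac12,\frac12]$. In the Brownian filtration, let $Y^n$ equal $y$ on $[0,t_n]$ and then follow the steps $n-1,\dots,1$, each from the value already reached and with amplitude $\beta_j$. This is a bounded continuous martingale.

Let $n'>n$. Lemma \ref{l:est} and the orthogonality of martingale increments give
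\[
\E|Y^{n'}_{t_n}-Y^n_{t_n}|^2\le C\sum_{j\ge n}\beta_j^2,\qquad\E|Y^{n'}_{t_j}-Y^n_{t_j}|^2\le(1+C\beta_j^2)\,\E|Y^{n'}_{t_{j+1}}-Y^n_{t_{j+1}}|^2\quad(j<n).
\]
By Doob's inequality, $Y^n$ converges in $L^2$, uniformly in time, to a continuous martingale $Y$ with $Y_0=y$. By \eqref{eq:e1}, $Y$ follows step $j$ from $(Y_{t_{j+1}},\beta_j)$ for every $j$.

Put $X=X_0+\int\varsigma(Y)\cdot\ud W$. Almost surely, the sequence $(Y_{t_j})$ satisfies \eqref{eq:rec} with $x=X$. The uniqueness in Lemma \ref{l:phi} gives $Y_{t_j}=y_j(X)$ for all $j$, and in particular $Y_T=\varphi(X)$. So every $y\in[-\frac12,\frac12]$ yields a strong solution. We have $\langle X\rangle_t/t\to a(y)$ a.s.\ as $t\downarrow0$, and $a$ is injective, so the laws are mutually singular. This proves (i).

For (ii) we return to the original variables. Suppose that $u$ is a bounded classical solution. For any path $x$ and any $n$, the equation $\ud X_s=\Sigma(u(s,X))\ud W_s$ with $X=x$ on $[0,t_n]$ has a weak solution, since its coefficient is bounded and continuous \cite[Theorem IV.2.2]{IW}. By It\^o's formula $u(s,X)$ is a bounded martingale, with terminal value $\Phi_0(X)$. Lemma \ref{l:char} gives
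\[
u(t_n,x)=y_\circ+y_n(e\cdot x)v\qquad\text{for all }n\text{ and }x .
\]
Evaluate this along the solution from (i) and let $n\to\infty$. By continuity, $u(0,x_0)=y_\circ+yv$ for every $y\in[-\frac12,\frac12]$, which is impossible.
\end{proof}

\begin{remark}
The initial time plays no special role in {\rm(i)}. If the construction is carried out on $[t_*,T]$ with $t_*>0$, then $y$ may be any $\sF_{t_*}$-measurable variable with values in $[-\frac12,\frac12]$, and we set $Y_t=\E_ty$ for $t\le t_*$. The solutions then form an infinite-dimensional family.
\end{remark}

\subsection{Non-existence}
If $N$ is a centred real Gaussian variable with variance at least $c>0$, then $N$ modulo $2\pi$ has a density bounded in terms of $c$. Hence
\begin{equation}\label{eq:anti}
\bP(|\sin N|\le r)\le Cr,\qquad\sup_{\lambda\in\R}\bP(|\cos N-\lambda|\le r)\le C\sqrt r .
\end{equation}
We compare two copies of a hypothetical strong solution, driven by noises that differ only near time $0$. Tests of this kind go back to Tsirelson \cite{Ts2}.

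\begin{proof}[Proof of Theorem \ref{t:neg}{\rm(iii)}]
Let $\kappa=1$, and suppose that $(X,Y)$ is a strong solution of \eqref{eq:Q1}. Obtain $W'$ from $W$ by replacing its increments on $I_{3n}$ with those of an independent Brownian motion. Let $(X',Y')$ be the same functional of $W'$. We work in the joint filtration. By Lemma \ref{l:char} each solution follows all the steps, and after time $t_{3n}$ they use the same noise.

Put $\delta_k=\frac12\beta_0k^{-21}$ and $E_k=\{|Y_{t_{3k-2}}-Y'_{t_{3k-2}}|\ge\delta_k\}$. We claim that, with $C$ independent of $k$ and $n$,
\begin{equation}\label{eq:claim}
\bP(E_n^c)\le Cn^{-4/3},\qquad\bP(E_{k+1}\setminus E_k)\le Ck^{-4/3}\quad(k<n).
\end{equation}
Let $k\le n$, and work on $E_{k+1}$ if $k<n$. Denote by $y,y'$ the values of $Y,Y'$ at time $t_{3k+1}$. In each of the next three steps, probabilities are conditional on the past at the beginning of the interval.

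\emph{The interval $I_{3k}$.} Here $Y\equiv y$ and $Y'\equiv y'$. Let $\zeta=\cos(k^{21}\xi_{3k}(X))$, and define $\zeta'$ in the same way. If $k<n$, then
\[
|\zeta-\zeta'|=2\Big|\sin\Big(\tfrac{k^{21}}2\big(\varsigma(y)+\varsigma(y')\big)\cdot N_{3k}\Big)\Big|\,\Big|\sin\Big(\tfrac{k^{21}}2\big(\varsigma(y)-\varsigma(y')\big)\cdot N_{3k}\Big)\Big| .
\]
By \eqref{eq:sig} and $|y-y'|\ge\delta_{k+1}$, both arguments have variance bounded below. The first bound in \eqref{eq:anti} with $r=k^{-2}$ gives
\begin{equation}\label{eq:zeta}
|\zeta-\zeta'|\ge k^{-4}
\end{equation}
outside an event of probability $Ck^{-2}$. If $k=n$, then $\zeta$ and $\zeta'$ are conditionally independent, and the second bound in \eqref{eq:anti} gives the same conclusion.

\emph{The interval $I_j$, $j=3k-1$.} The two amplitudes are $\eps_k\zeta$ and $\eps_k\zeta'$. Assuming \eqref{eq:zeta}, we show that
\begin{equation}\label{eq:kick}
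|Y_{t_j}-Y'_{t_j}|\ge\eps_kk^{-10}=2\delta_k
\end{equation}
outside an event of probability $Ck^{-2}$. By Lemma \ref{l:est}, each solution moves by at most $C_1\eps_k$. So \eqref{eq:kick} is clear if $|y-y'|\ge(2C_1+1)\eps_k$.

Otherwise $\Gamma_j(y)-\Gamma_j(y')$ has conditional $L^2$ norm at most $C\eps_k$, and \eqref{eq:e2} gives
\[
Y_{t_j}-Y'_{t_j}=\big[y-y'+\eps_k(\zeta-\zeta')\Gamma_j(y)\big]+\mathsf r,\qquad\E_{t_{j+1}}\mathsf r^2\le C\eps_k^4 .
\]
Since $|y|\le\rho_{j+1}$, we have $\rho_j-y^2/\rho_j\ge\rho_j-\rho_{j+1}\ge ck^{-2}$. The bracket is therefore an affine function of $\cos(\varsigma(y)\cdot N_j)$, with slope at least $c\,\eps_kk^{-6}$ in modulus. By \eqref{eq:anti}, its modulus is below $2\eps_kk^{-10}$ with probability at most $Ck^{-2}$. By Chebyshev's inequality, $|\mathsf r|>\eps_kk^{-10}$ has probability at most $C\eps_k^2k^{20}\le Ck^{-2}$. This proves \eqref{eq:kick}.

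\emph{The interval $I_{3k-2}$.} Both amplitudes equal $\beta_0k^{-2/3}$. By \eqref{eq:e1} and Chebyshev's inequality, $|Y-Y'|$ loses more than half of its value with probability at most $Ck^{-4/3}$. This completes the proof of \eqref{eq:claim}.

Choose $k_0$ with $C\sum_{k\ge k_0}k^{-4/3}\le\frac12$. Then
\begin{equation}\label{eq:far}
\bP(E_{k_0})\ge\tfrac12\qquad\text{for every }n\ge k_0 .
\end{equation}
On the other hand, $Y_{t_{3k_0-2}}=H(W)$ for a bounded measurable $H$. Let $H_n(W)$ be its conditional expectation given the increments of $W$ after $t_{3n}$. These $\sigma$-fields increase and generate $\sigma(W)$, so $H_n(W)\to H(W)$ in $L^2$. Since $H_n(W)=H_n(W')$,
\[
\|H(W)-H(W')\|_2\le2\|H(W)-H_n(W)\|_2\longrightarrow0 .
\]
This contradicts \eqref{eq:far}.
\end{proof}

\section{Application to stochastic optimal control and games}\label{sec:control}

Suppose that $m$ players act on the path-dependent state equation
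\begin{equation}\label{eq:state}
\ud X_s=b(s,X)\ud s+\sigma(s,X)\ud B_s,\qquad\ud B_s=\sum_{i=1}^mC_i\nu^i_s\ud s+\ud W_s,
\end{equation}
with $X=x$ on $[0,t]$ and $B_t=0$. The control $\nu^i$ takes values in $\R^{d_i}$, and $C_i\in\R^{d\times d_i}$. Player $i$ minimizes
\[
\mathcal J^i=\E\Big[\int_t^T\big(\ell_i(s,X)+Q_i(\nu^i_s)\big)\ud s+\Phi^i(X)\Big].
\]
A \emph{feedback} is a bounded progressive functional of $B$. If $\sigma$ is invertible, observing $B$ is the same as observing $X$. By Girsanov's theorem, a profile of feedbacks determines a weak solution of \eqref{eq:state} that is unique in law, and hence determines the costs. Strong solvability is a separate matter: for irregular path-dependent costs, optimal controls in strong formulation may not exist \cite[Section 5.1]{WZ}.

\begin{assumption}\label{a:game}
The maps $b,\sigma,\Phi$ satisfy Assumption \ref{a:reg}{\rm(i)}. For each $i$, $\ell_i$ is Borel, $|\ell_i|\le L$, $\Lip_s\ell_i(s,\cdot)\le L$, and
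\[
|Q_i(\nu)-Q_i(\nu')|\le L(1+|\nu|+|\nu'|)|\nu-\nu'| .
\]
There is a Lipschitz map $\gamma_i$ such that $\gamma_i(p)$ minimizes $\nu\mapsto Q_i(\nu)+p\cdot C_i\nu$ for every $p\in\R^d$.
\end{assumption}

The last condition holds if $Q_i$ is strongly convex.

\begin{proposition}
Under Assumption \ref{a:game} there is a Nash equilibrium in feedbacks whose closed-loop equation has a pathwise unique strong solution. The equilibrium costs are Lipschitz in $x$. If $m=1$, the resulting control is adapted to $W$ and is optimal among all bounded progressive controls.
\end{proposition}

\begin{proof}
Let $z^i$ be the $i$-th row of $z$, and set
\[
R=I,\qquad\theta(z)=\sum_iC_i\gamma_i(z^i),\qquad f^i(s,x,z)=\ell_i(s,x)+Q_i(\gamma_i(z^i)).
\]
Assumption \ref{a:reg} holds. Since $|f^i|\le C(1+|z^i|^2)$, so does Assumption \ref{a:growth}(b), with the coordinate vectors and their opposites. By Proposition \ref{p:lip} we can write $Z^{t,x}_s=\zeta(s,B)$ with $\zeta$ bounded and progressive. Define $\hat\nu^i=\gamma_i(\zeta^i)$.

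Suppose that player $i$ uses a bounded progressive control $\nu^i$, while the others use the feedbacks $\hat\nu^j$. Then $B$ is a Brownian motion under an equivalent probability, so \eqref{eq:dec} holds along $B$. Taking expectations in its $i$-th backward component gives
\[
\mathcal J^i=u^i(t,x)+\E\int_t^T\Big[Q_i(\nu^i_s)+\zeta^i_s\cdot C_i\nu_s^i-Q_i(\hat\nu_s^i)-\zeta_s^i\cdot C_i\hat\nu_s^i\Big]\ud s .
\]
The integrand is nonnegative, and it vanishes for $\nu^i=\hat\nu^i$. This proves the equilibrium and optimality statements, with costs $u^i(t,x)$.

If $B$ solves the closed-loop equation $\ud B_s=\theta(\zeta(s,B))\ud s+\ud W_s$, then the solution of \eqref{eq:dec} along $B$ solves \eqref{eq:S}. Conversely, by Lemma \ref{l:ident}, every solution of \eqref{eq:S} arises in this way, with $\ud B=\theta(Z)\ud s+\ud W$. Theorem \ref{t:main} now gives strong existence and pathwise uniqueness.
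\end{proof}

For $m=1$ and bounded running costs, this gives the existence of optimal controls in strong formulation obtained in \cite[Section 7]{MOTZ}, with Lipschitz data in place of $C^{2,\alpha}$ data and with a path-dependent diffusion coefficient.

\begin{thebibliography}{99}

\bibitem{An} F. Antonelli. Backward-forward stochastic differential equations. \emph{Ann. Appl. Probab.} 3 (1993), 777--793.

\bibitem{AZ} R. Atar and O. Zeitouni. Exponential stability for nonlinear filtering. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 697--725.

\bibitem{BF} A. Bensoussan and J. Frehse. Smooth solutions of systems of quasilinear parabolic equations. \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 169--193.

\bibitem{BLT} B. Bouchard, G. Loeper and X. Tan. Approximate viscosity solutions of path-dependent PDEs and Dupire's vertical differentiability. arXiv:2107.01956.

\bibitem{BT} B. Bouchard and X. Tan. On the regularity of solutions of some linear parabolic path-dependent PDEs. arXiv:2310.04308.

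\bibitem{CF} R. Cont and D.-A. Fourni\'e. Functional It\^o calculus and stochastic integral representation of martingales. \emph{Ann. Probab.} 41 (2013), 109--133.

\bibitem{De} F. Delarue. On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case. \emph{Stochastic Process. Appl.} 99 (2002), 209--286.

\bibitem{DT} F. Delbaen and S. Tang. Harmonic analysis of stochastic equations and backward stochastic differential equations. \emph{Probab. Theory Related Fields} 146 (2010), 291--336.

\bibitem{Du} B. Dupire. Functional It\^o calculus. \emph{Quant. Finance} 19 (2019), 721--729.

\bibitem{FZ} F. Flandoli and G. Zanco. An infinite-dimensional approach to path-dependent Kolmogorov equations. \emph{Ann. Probab.} 44 (2016), 2643--2693.

\bibitem{FdR} C. Frei and G. dos Reis. A financial market with interacting investors: does an equilibrium exist? \emph{Math. Financ. Econ.} 4 (2011), 161--182.

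\bibitem{FMT} M. Fuhrman, F. Masiero and G. Tessitore. Stochastic equations with delay: optimal control via BSDEs and regular solutions of Hamilton--Jacobi--Bellman equations. \emph{SIAM J. Control Optim.} 48 (2010), 4624--4651.

\bibitem{HZ} Z. Hao and X. Zhang. Harnack estimates for nondivergence kinetic equations. arXiv:2609.15534.

\bibitem{HR} J. Harter and A. Richou. A stability approach for solving multidimensional quadratic BSDEs. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{HRT} K. Hu, Z. Ren and N. Touzi. On path-dependent multidimensional forward-backward SDEs. \emph{Numer. Algebra Control Optim.} 13 (2023).

\bibitem{HP} Y. Hu and S. Peng. Solution of forward-backward stochastic differential equations. \emph{Probab. Theory Related Fields} 103 (1995), 273--283.

\bibitem{IW} N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. 2nd ed., North-Holland, 1989.

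\bibitem{JZ} J. Jackson and G. \v Zitkovi\'c. Existence and uniqueness for non-Markovian triangular quadratic BSDEs. \emph{SIAM J. Control Optim.} 60 (2022).

\bibitem{Ka} N. Kazamaki. \emph{Continuous Exponential Martingales and BMO}. Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

\bibitem{LMM} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre and Y. Zhu. An Aleksandrov estimate for kinetic equations with rough coefficients. arXiv:2610.13921.

\bibitem{MPY} J. Ma, P. Protter and J. Yong. Solving forward-backward stochastic differential equations explicitly: a four step scheme. \emph{Probab. Theory Related Fields} 98 (1994), 339--359.

\bibitem{MWZZ} J. Ma, Z. Wu, D. Zhang and J. Zhang. On well-posedness of forward-backward SDEs: a unified approach. \emph{Ann. Appl. Probab.} 25 (2015), 2168--2214.

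\bibitem{MOTZ} F. Masiero, C. Orrieri, G. Tessitore and G. Zanco. Semilinear Kolmogorov equations on the space of continuous functions via BSDEs. \emph{Stochastic Process. Appl.} 136 (2021), 1--56.

\bibitem{PW} S. Peng and F. Wang. BSDE, path-dependent PDE and nonlinear Feynman--Kac formula. \emph{Sci. China Math.} 59 (2016), 19--36.

\bibitem{Ts} B. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem{Ts2} B. Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.} 7 (1997), 1096--1142.

\bibitem{WZ} H. Wang and J. Zhang. Forward backward SDEs in weak formulation. arXiv:1712.08982.

\bibitem{XZ} H. Xing and G. \v Zitkovi\'c. A class of globally solvable Markovian quadratic BSDE systems and applications. \emph{Ann. Probab.} 46 (2018), 491--550.

\bibitem{Zh} J. Zhang. \emph{Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory}. Springer, 2017.

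\end{thebibliography}

\end{document}
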